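# Exact results for the Curie line of Fe$_p$-Al$_{q=1-p}$ alloys with cluster-limited superexchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Curie temperature $T_c(q)$ of disordered Fe-Al alloys has been fitted by simulating a diluted Ising model in which Al clusters of at most $\zeta$ atoms induce a superexchange of relative strength $B$, while the direct exchange falls as $1-Aq$. We treat this model rigorously. Without superexchange, we prove $T_c(q)\le(1-q)(1-Aq)T_c(0)$. With it, we prove in three dimensions that a flat Curie line is attainable at small $q$, and that the cutoff $\zeta$ has no effect before order $q^{\zeta+1}$. On bcc lattices of large dimension $d$ we obtain the line in closed form. It starts flat for $B=(1+A)/d$ and, for large $\zeta$, has a knee at the Al percolation threshold. Read at $d=3$ with the fitted $A=1.25$, this relation gives the fitted $B=0.75$.

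## I. Introduction

Aluminum is a nonmagnetic diluent in the disordered body centered cubic (bcc) phase of Fe-Al. Yet the Curie temperature, 1040 K in pure iron, changes little until the Al concentration $q$ reaches about 0.2. It then falls steeply between 0.2 and 0.3 [1,2].

Localized-spin descriptions let the exchange weaken as the lattice expands [3], and most add a superexchange mediated by Al [4]. Freitas et al. dispense with the superexchange, but need a direct exchange that grows by some 30% [5]. Density functional estimates are also available at low $q$ [6]. The best fit known to us is that of Santos-Filho et al. [1], who let only small Al clusters mediate the superexchange. Their Monte Carlo curve follows the data for $A=1.25$, $B=0.75$ and $\zeta=60$. A fit, however, cannot show that the mechanism is necessary, and it gives no law relating $T_c$ to the parameters.

Exact information is scarce. For independently diluted *bonds*, $T_c$ is bounded by that of a uniformly weakened lattice [7]. That argument treats one coupling at a time, so it does not cover a vacancy, which removes several bonds together. Initial slopes have been derived perturbatively [8]. More recently, the site-diluted square lattice has been computed with supercells [9], and comparison inequalities have been found for diluted XY models [10]. We know of no rigorous result on the Curie line with cluster-dependent couplings.

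Our aim is to prove the physical conclusion of Ref. [1] and to derive the dependence of $T_c$ on $A$, $B$ and $\zeta$. We show that superexchange is necessary for a plateau and, at small $q$, sufficient. Both statements hold in three dimensions. The closed formula for the line is proved only at large dimension, and we report no simulation and no new fit.

Section II defines the model and collects the inequalities we need. Section III states and proves the results, and Section IV discusses their scope.

## II. Model and methods

### A. Model

The $d$-dimensional bcc lattice consists of the points of $\mathbb Z^d$ whose coordinates have equal parity. The $z=2^d$ nearest neighbors (nn) of a site are the corners of a cube around it. The edges of these cubes are the next-nearest-neighbor (nnn) pairs. The Hamiltonian is

$$\mathcal H=-J_1\sum_{\rm nn}\epsilon_i\epsilon_jS_iS_j-J_2\sum_{\rm nnn}\varsigma_{ij}\epsilon_i\epsilon_jS_iS_j, \tag{1}$$

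with $S_i=\pm1$, $J_1=J(1-Aq)>0$ and $J_2=BJ\ge0$. Each site is independently Fe ($\epsilon_i=1$) with probability $p$, or Al ($\epsilon_i=0$) with probability $q=1-p$.

An Al atom is *active* if its nn cluster has at most $\zeta$ atoms. We set $\varsigma_{ij}=1$ if $i$ and $j$ have an active common neighbor, and $\varsigma_{ij}=0$ otherwise. Thus $\zeta=0$ means no superexchange and $\zeta=\infty$ means no cutoff. For $d=3$ this is the model of Ref. [1]. That paper can also be read as asking only that $i$ and $j$ border the same active cluster; Secs. III A and III B hold under either reading.

Write $K=J_1/k_BT$ and $K'=J_2/k_BT$, and let $K_0$ be the critical coupling of the pure lattice. We work on a large torus in a reduced field $h>0$, represented by bonds to a ghost site $v$. For convenience each Al site carries an uncoupled spin. With $\mathbb E$ the disorder average, let $M=\mathbb E\langle S_0\rangle$. The system is ordered if $M$ stays positive when the volume diverges and then $h\to0$.

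### B. Correlation inequalities

We use the Griffiths (GKS), FKG, GHS and Lebowitz inequalities and the random-cluster representation [11]. The letter $C$ denotes constants, $S_X=\prod_{x\in X}S_x$, and "even" means invariant under reversal of all spins.

In a fixed sample define

$$\Lambda(f)=\partial_h\langle f\rangle=\sum_u\langle S_u;f\rangle .$$

If $e$ is a nearest neighbor of the origin, translation invariance gives

$$\partial_KM=zI/2,\qquad I=\mathbb E[\epsilon_0\epsilon_e\Lambda(S_0S_e)]. \tag{2}$$

Multiplying the Boltzmann weight by $W$ changes the total magnetization by $\Lambda(W)/\langle W\rangle$ and turns $\Lambda$ into

$$\Lambda_W(f)=\Lambda\big((f-\langle f\rangle_W)W\big)/\langle W\rangle. \tag{3}$$

By $O(M)$ we mean a term bounded by a multiple of $M$ or, before averaging, of finitely many local magnetizations, uniformly in $h$ and the volume. As in Ref. [12], we locate the transition by comparing derivatives. An inequality $\partial_sM\le\alpha\,\partial_KM+O(M)$ integrates to $M(s,K)\le CM(0,K+\alpha s)$, and the reverse inequality integrates likewise. The $O(M)$ terms therefore do not move the critical line.

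Five facts hold for any ferromagnet.

**(a) Monotonicity.** For $|X|$ even, $Z^2\Lambda(S_X)$ is nonnegative and increases with every coupling, where $Z$ is the partition function. Indeed, its two-replica expansion has nonnegative coefficients by Ginibre's inequality [13].

**(b) Summing out a spin.** Let $H$ be the exchange field on $S_0$, in units of $k_BT$. Let $\bar f$ be the average of an even local $f$ over $S_0$ with weights $e^{S_0H}$. Then $\Lambda(f)=\Lambda(\bar f)+O(M)$.

To see this, differentiate $\langle f\rangle=\langle\bar f_h\rangle$, where $\bar f_h$ uses the field $H+h$. The extra terms are an odd local expectation, a term $O(h)$, and $h\Lambda(f')$ with $f'$ bounded and local. The first two are $O(M)$. So is the third, because FKG gives $|\Lambda(f')|\le\|f'\|_\infty\sum_y\Lambda(S_y)$, summed over the support, and GHS gives $h\Lambda(S_y)\le\langle S_y\rangle$.

**(c) Positivity.** For even convex $\phi$, $\Lambda(\phi(H))\ge0$. For $|X|$ even,

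$$\Lambda(S_X)\le\sum_{Y\subset X,\ |Y|=k}\Lambda(S_Y),\qquad k=2,4,\quad k\le|X|. \tag{4}$$

Given the random clusters, let $\hat f$ be the average of an even $f$ over their signs $\tau$. Merging clusters 1 and 2 raises $\hat f$ by the average of $\tau_1\tau_2f$. If all these increments are nonnegative, the conditional mean of $S_uS_vf$ is at least $\mathbf 1_{u\leftrightarrow v}\hat f$, and FKG gives $\Lambda(f)\ge0$.

For $\phi(H)$ the increments are nonnegative by convexity. For $S_X$ the increment is 1 if the two clusters are the only ones meeting $X$ an odd number of times, and 0 otherwise. In the first case the same is true of some $k$-subset of $X$. Applying the criterion to $\sum_YS_Y-S_X$ proves (4).

**(d) Multispin terms.** If $\langle S_xS_y\rangle\le\eta$ for all distinct $x,y\in X$, and $|X|\ge4$ is even, then

$$\Lambda(S_X)\le\eta|X|^2\sum_{\{x,y\}\subset X}\Lambda(S_xS_y). \tag{5}$$

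We use random currents [14]. Let $V$ be the set of all sites, including the ghost, and normalize partition functions as averages over spins. By the switching lemma, $Z_V^2\langle S_uS_v;S_X\rangle$ is the weight of pairs of currents, with sources $X\triangle\{u,v\}$ and $\emptyset$, whose sum does not join $u$ to $v$.

Let $\Omega_u(U,y)$ be the weight of pairs inside $U$, with sources $\{u\}\triangle\{y\}$ and $\emptyset$, whose sum connects $U$. Fixing the cluster of $y$ gives

$$\langle S_uS_v;S_xS_y\rangle=\psi_{uv}(y,x)+\psi_{vu}(y,x), \tag{6}$$

$$\psi_{uv}(y,x)=\sum_{U\ni u,y;\ U\not\ni v,x}\Omega_u(U,y)\frac{Z_{V\setminus U}^2}{Z_V^2}\langle S_vS_x\rangle_{V\setminus U}=\psi_{vu}(x,y).$$

For $|X|=4$, parity forces the cluster of $u$ or that of $v$ to contain exactly one point $y\in X$. In the first case the last factor becomes $\langle S_vS_{X\setminus y}\rangle_{V\setminus U}$. By Lebowitz and GKS this is at most $\eta\sum_{x\in X\setminus y}\langle S_vS_x\rangle_{V\setminus U}$. The second case is symmetric. This proves (5) for $|X|=4$ with prefactor $2\eta$, and (4) gives the general case.

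**(e) Local comparison.** Let a set $R$ be connected by bonds $b$ of strength $K$ bounded away from zero. For even $f$ supported on $R$,

$$|\Lambda(f)|\le C^{|R|}\|f\|_\infty\sum_{b\subset R}\Lambda(S_b). \tag{7}$$

Following Lebowitz [13], expand $\langle(S_u-S_u')(S_X-S_X')(S_b-S_b')^2\rangle\ge0$ for two replicas. This gives $\tanh K\,\Lambda(S_bS_X)\le\Lambda(S_X)+\Lambda(S_b)$. Every even monomial on $R$ is a product of distinct bonds of a spanning tree, so iteration yields (7).

## III. Results

### A. The plateau requires superexchange

**Theorem 1.** *For $B=0$, the product $p\tanh K_c(p)$ is nonincreasing in $p$ wherever the critical coupling $K_c(p)$ is finite. Hence, for any positive function $J_1(q)$ and wherever $T_c>0$,*

$$\frac{T_c(q)}{T_c(0)}\le\frac{J_1(q)}{J}\,\frac{K_0}{\operatorname{artanh}(p^{-1}\tanh K_0)}\le(1-q)\frac{J_1(q)}{J}. \tag{8}$$

*Proof.* Let a site $x\ne u,v$ have couplings $K_y$ to sites $y$. Put $G=\langle S_uS_v\rangle_V$ and $G_0=\langle S_uS_v\rangle_{V\setminus x}$.

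The switching lemma for nested graphs [14] expresses $Z_VZ_{V\setminus x}(G-G_0)$ as a sum over pairs of currents. The first lives on $V$ with sources $u,v$, and the second on $V\setminus x$ without sources. Their sum must not join $u$ to $v$ inside $V\setminus x$.

Let $U$ be the cluster of $u$ in $V\setminus x$. Keep only the pairs in which exactly one bond from $U$ to $x$ carries current. That current is odd, so

$$G-G_0\ge\sum_{y,U}\Omega_u(U,y)\sinh K_y\,\langle S_vS_x\rangle_{V\setminus U}\frac{Z_{V\setminus U}Z_{V\setminus U\setminus x}}{Z_VZ_{V\setminus x}}.$$

Now $Z_V/Z_{V\setminus x}=\langle\cosh\sum_{y'}K_{y'}S_{y'}\rangle_{V\setminus x}$. By GKS, this can only decrease if we delete all bonds touching $U$ except $(x,y)$. Therefore

$$Z_V/Z_{V\setminus x}\ge\cosh K_y\;Z_{V\setminus U}/Z_{V\setminus U\setminus x},$$

and $G-G_0\ge\sum_y\sinh K_y\cosh K_y\,\psi_{uv}(y,x)$. Exchange $u$ and $v$, add, and use (6). With $t_y=\tanh K_y$ the result is

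$$\sum_yt_y\,\partial G/\partial t_y\le2(G-G_0). \tag{9}$$

If every $t_y$ is multiplied by $\lambda$, then $(G(\lambda)-G_0)/\lambda^2$ is nonincreasing by (9). Thus

$$\rho\,G(1)+(1-\rho)G_0\le G(\sqrt\rho),\qquad 0<\rho\le1 .$$

Apply this in turn to every lattice site except the origin. Retaining sites with probability $\rho$ is then dominated by multiplying every $\tanh K$ by $\rho$. The bonds at the origin are an exception, but they change $\langle S_0\rangle$ by at most a bounded factor.

Starting from a lattice already diluted to $p$, we find that order at $(\rho p,\tanh K)$ implies order at $(p,\rho\tanh K)$. This is the stated monotonicity. The last inequality in (8) is the convexity of artanh. ∎

The proof works on any lattice of bounded degree. It cannot be improved in that generality, since $p\tanh K_c$ is constant on a Bethe lattice [15].

For $A=1.25$, Eq. (8) gives $T_c(0.2)\le624$ K. No nonincreasing $J_1(q)$ can produce a plateau. To keep $T_c$ constant up to $q=0.22$, the exchange must grow by at least 28%, close to the growth fitted for spin 2 in Ref. [5].

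There is also a bound in the other direction. The function $\phi(y)=y\tanh y+2\operatorname{sech}y$ is convex and at least 2, because

$$\phi''=2\operatorname{sech}^3y\,[\cosh y-1+\sinh y\,(\sinh y-y)]\ge0 .$$

Removing the atom at the origin multiplies the weight by $W=e^{-S_0H}$, and $\bar W=\operatorname{sech}H$. Facts (b) and (c) give

$$-\Lambda(W)\le\tfrac12\Lambda(S_0H)+O(M),\qquad\langle W\rangle\ge1-\tfrac12\langle S_0H\rangle-O(h).$$

If all nn correlations are at most $\gamma$ and $zK\gamma<2$, it follows for $B=0$ that

$$-\partial_qM\le\frac{K\,\partial_KM}{p\,[1-zK\gamma/2-O(h)]}+O(M). \tag{10}$$

### B. Superexchange in three dimensions

Let $d=3$, and let $g$ be the nn correlation of the pure lattice in the plus state at $K_0$.

**Theorem 2.**

*(i) For $B=0$, every limit point $s$ of $[T_c(q)/T_c(0)-1]/q$ as $q\to0$ satisfies*

$$\frac{\sinh2K_0}{2K_0}\le-s-A\le\frac1{1-4K_0g}.$$

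*(ii) There are $C$ and $q_0>0$, depending only on $A$ and an upper bound for $B$, such that for all $\zeta\ge0$ and $q\le q_0$,*

$$0\le T_c(q;\infty)-T_c(q;\zeta)\le B\,(Cq)^{\zeta+1}\,T_c(0).$$

*(iii) Let $\zeta\ge1$ and*

$$0\le A<A_*=\frac{2+1/(7K_0)}{8K_0(1+g)}.$$

*There are $0<B_-<B_+<\infty$ such that, for all small $q>0$, $T_c(q)<T_c(0)$ if $B\le B_-$ and $T_c(q)>T_c(0)$ if $B\ge B_+$. Some $B(q)$ between them gives $T_c(q)=T_c(0)$.*

Published estimates are $K_0=0.15737$ and $g\approx0.27$ [16]. Using $g<0.28$, the bounds in (i) become 1.016 and 1.22, and $A_*>1.8$. The fitted $A=1.25$ is thus covered.

*Proof of (i).* Combine (8) and (10). By GKS and right continuity of the plus state, $\gamma$ may be taken arbitrarily close to $g$.

*Proof of (ii).* Fix a ball $\Delta$ of at least two steps around the origin. Let $X$ be the union of the Al clusters that meet it, and fill $X$ with Fe. No other cluster changes, and the probability of the sample is multiplied by $(p/q)^{|X|}$.

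The logarithm of the Boltzmann weight changes by at most $C|X|$. This change involves only the set $R$ formed by $\Delta$, $X$ and the neighbors of $X$, which is now a connected Fe set. We may therefore apply (3) and (7) in the filled sample. At most $C_\Delta C^k$ sets $X$ have $k$ sites. For even $f$ on $\Delta$ and small $q$, we obtain

$$\mathbb E\big[|\Lambda(f)|;\,|X|\ge k\big]\le C_\Delta(Cq)^k\|f\|_\infty I. \tag{11}$$

Give strength $sK'$, $0\le s\le1$, to the bonds that the cutoff removes. Such a bond at the origin requires $|X|>\zeta$. Hence (2) and (11) give $\partial_sM\le K'(Cq)^{\zeta+1}\partial_KM$. For small $q$ the critical couplings stay in a compact subset of $(0,\infty)$, by (i) and the mean-field bound. Integration in $s$ proves (ii).

*Proof of (iii).* The derivative $\partial_qM$ is the mean change of total magnetization when the origin turns from Fe to Al. Samples with other Al atoms in $\Delta$ contribute $O(q)I$, by the same filling argument.

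In the remaining samples the new atom is isolated. Up to a constant, it multiplies the weight by

$$W=e^{-S_0H}\exp\Big[K'\sum(S_iS_j-1)\Big],$$

where the sum runs over its twelve cube edges. As $K'\to\infty$, the second factor tends to the indicator that the eight neighbors agree. By (7), this replacement costs $O(e^{-2K'})I$.

By (b), the limiting weight has the same effect, up to $O(M)$, as locking all nine spins together. By GKS, locking only $S_0$ and two neighbors $S_y,S_{y'}$ gains less. That smaller gain is at least

$$\frac{\Lambda(S_0S_y+S_0S_{y'}+S_yS_{y'})}{2(1+\langle S_0S_y\rangle)}.$$

Since $y^2-y\tanh y$ is convex, (b) and (c) give $\Lambda(H^2)\ge\Lambda(S_0H)-O(M)$. The numerator, averaged over $y\ne y'$, is therefore at least $[2+1/(7K)]\Lambda(S_0H)/(8K)-O(M)$.

Fix $\delta>0$. For $\Delta$ large, $K$ near $K_0$ and $h$ small, comparison with plus boundary conditions gives $\langle S_0S_y\rangle\le g+\delta$. Take $K'$ large and then $q$ small, and use (11) to restore the full average. We obtain

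$$\partial_qM\ge(A_*-C\delta)K\,\partial_KM-O(M).$$

For small $\delta$ this outweighs the factor $1-Aq$, which gives $B_+$. Part (i), together with (ii) at $\zeta=0$, gives $B_-$. Finally, GKS gives $T_c(B)\le T_c(B')\le(B'/B)T_c(B)$ for $B'>B$. So $T_c$ is continuous in $B$, and $B(q)$ exists. ∎

The initial flatness is thus due to single Al atoms. For $\zeta=60$, the cutoff has no effect before order $q^{61}$.

### C. The Curie line at large coordination

Let $w(q,\zeta)$ be the probability that $\varsigma_{ij}=1$, given that the nnn sites $i$ and $j$ are Fe. It is a purely geometrical quantity.

**Theorem 3.** *Fix $A$ and a finite $\zeta\ge1$. As $d\to\infty$, uniformly for bounded $dB$ and $zq$,*

$$\frac{T_c(q)}{T_c(0)}=(1-q)\Big[1-Aq+\frac{2dB}{z}\,w(q,\zeta)\Big]+O(\delta_d\,q), \tag{12}$$

*where $\delta_d=d\,(2/3)^{d/3}$. Moreover, if $zq\to\xi$, then*

$$w\to1-e^{-\xi F_\zeta(\xi)/2},\qquad F_\zeta(\xi)=\sum_{n=1}^{\zeta}\frac{(n\xi)^{n-1}e^{-n\xi}}{n!}. \tag{13}$$

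The range includes both sides of Al percolation, which occurs at $\xi=1$ in this limit. The shift of $T_c$ is itself at most of order $1/z$, so (12) does not follow from the usual mean-field limit.

*Proof.* Constants are now independent of $d$, except in $O(M)$. We work in a window $zK=1+O(1/z)$, $dzK'=O(1)$. Let $D$ and $D'$ denote averaging over nn and nnn sites. The kernel of $D^n$ is a product of $d$ copies of the one-dimensional $n$-step random walk law $\pi_n$.

*Step 1: the window contains $K_0$, and correlations in it are small.* The mean-field bound gives $zK_0\ge1$. For the converse we use a result of Borgs et al. [17] on bond percolation on tori with $N$ sites and $z$ symmetric steps. Suppose $1/z$ and $N^{-1}\sum_{k\ne0}\hat D^2/(1-\hat D)^3$ are at most a small $\beta$. Then the mean cluster size reaches $(\beta N)^{1/3}$ at a bond density at most $(1+C\beta)/z$.

For steps $(\pm1,\dots,\pm1)$ on tori of large odd side, this sum tends to $\sum_{n\ge1}n(2n-1)\pi_{2n}(0)^d=O(1/z)$ [18]. The bcc lattice covers these tori, so its mean cluster size is infinite at density $(1+C/z)/z$. Ising correlations dominate percolation of density $\tanh K$ [11], and the susceptibility is finite for $K<K_0$ [19]. Hence $zK_0=1+O(1/z)$.

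By GKS it suffices to bound correlations with all nn and nnn bonds present and $h=z^{-3/2}$. The mean-field inequalities [20] give

$$m\le\tanh[(1+C/z)m+h],\qquad G\le\mathbf 1_{x=0}+zK\,DG+C/z,$$

for the magnetization $m$ and the pair correlation $G(x)$. Thus $m^2\le C/z$, and GHS gives $\sum_x[G(x)-m^2]\le m/h\le Cz$. Iterate the second inequality ten times. The kernel of $D^n$ is at most $1/z$ for $n\ge1$, and at most $(63/256)^d<z^{-2}$ for $n=10$. For all smaller fields and couplings we get

$$\langle S_xS_y\rangle\le C/z\qquad(x\ne y). \tag{14}$$

*Step 2: changing one atom.* Consider two samples that differ only at a site $a$, and the system formed by the bonds they share.

- The Al sample exceeds this system only on the cube edges around $a$, which have total coupling $O(1)$.
- The Fe sample exceeds it on the bonds at $a$ and on the cubes of at most $z\zeta$ newly active atoms, which have total coupling $O(z)$.

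By (14), both partition function ratios are bounded. By (a), $\Lambda(S_X)$ in any system between the shared one and either sample is at most $C$ times its value in that sample.

Let $m_a$ be the mean of the spins neighboring $a$, and $n_a$ the mean of $S_iS_j$ over its cube edges. By (3) and GKS, $\Lambda_{\rm Al}(S_xS_y)$ is at most $\Lambda(S_xS_ye^{Cn_a})$ in the shared system. Expanding the exponential and using (4) with $k=2$ gives

$$\Lambda_{\rm Al}(S_xS_y)\le C\Lambda_{\rm Fe}\big(S_xS_y+(S_x+S_y)m_a+m_a^2+n_a\big). \tag{15}$$

Put $\ell(x)=\mathbb E\Lambda(S_0S_x)$, so that $\ell(e)=I+O(M)$, and define

$$\ell_*=\max_{|x|_\infty\le4\zeta+4}\ell(x)+C_dM .$$

We take $C_d$ so large that the $O(M)$ terms in (17) and in its average are at most $\ell_*/z$ in mean. Let $Q$ be a set of bounded size within $2\zeta+1$ steps of the origin, and let $x,y$ be within $2\zeta+2$ steps. Applying (15) at each site of $Q$ gives

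$$\mathbb E[\Lambda(S_xS_y);\,Q\text{ is all Al}]\le Cq^{|Q|}\ell_*. \tag{16}$$

*Step 3: $\ell$ is almost harmonic.* For $x\ne0$, fact (b) replaces $S_0$ by $\tanh H$ in $\Lambda(S_xS_0)$. Since $|H|\le1.1<\pi/2$, we may expand in powers of $H$.

In $S_xH^k$ with $k\ge3$, monomials in which at least four spins survive gain a factor $Ck^2/z$ from (5) and (14). Those that reduce to a pair need a coincidence among the remaining indices, which gives the same factor. The series converges, and

$$\Lambda(S_xS_0)=[1+O(1/z)]\Lambda(S_xH)+O(1/z)\Lambda(H^2)+O(M). \tag{17}$$

Up to uncoupled spins, the nn part of $H$ is $\epsilon_0zKm_0$. By (15), dropping $\epsilon_0$ costs at most $Cq[D\ell(x)+\ell_*]$ on average. The nnn part contributes between $0$ and $(C/z)D'\ell(x)$. The positive function $f=\ell+\ell_*+\ell(e)\mathbf 1_{x=0}$ therefore satisfies, at every site,

$$(1-C/z)Df\le f\le(1+C/z)Df+(C/z)D'f. \tag{18}$$

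We next remove the last term. A displacement $y$ of two nnn steps has $D^4$-probability at least $(3/8)^d/6$. The left inequality thus gives $f(x+y)\le C(8/3)^df(x)$.

For a single nnn step $y$, comparing $\pi_1$ with $\pi_3$ gives $Df(x+y)\le3(4/3)^dD^3f(x)$. The right inequality at $x+y$ then yields $D'f\le C(4/3)^df$. Consequently

$$Df=\big[1+O\big((2/3)^d\big)\big]f. \tag{19}$$

*Step 4: $\ell$ is almost constant.* Let $n=r^2$ with $r\ge2$ an integer. We use the identities

$$\pi_{n-1}(y\mp1)=\Big(1\pm\frac yn\Big)\pi_n(y),\qquad\frac{\pi_{k+2}(y)}{\pi_k(y)}=\frac{(k+1)(k+2)}{(k+2)^2-y^2}.$$

The second gives $\pi_{n+2r}\ge(1-1/r)[1+ry^2/(4n^2)]\,\pi_n$. Since $|y|/n\le1/r+ry^2/(4n^2)$, the first gives

$$\pi_{n-1}(y\mp1)\le\frac{r+1}{r-1}\,\pi_{n+2r}(y).$$

For any nn step $y$, it follows that $D^{n-1}f(x+y)\le(\frac{r+1}{r-1})^dD^{n+2r}f(x)$. Choose $r\approx(3/2)^{d/3}$ and use (19) on both sides. We obtain $f(x+y)\le[1+O(\delta_d)]f(x)$.

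Iterating over a bounded number of steps gives $\ell(x)=\ell(e)+O(\delta_d\ell_*)$ for nonzero $x$ in the range defining $\ell_*$. In particular, for a nnn site $j$ of the origin,

$$\ell_*\le2I+O(M),\qquad\ell(j)=[1+O(\delta_d)]I+O(M). \tag{20}$$

*Step 5: decoupling from the clusters.* Condition on $0$ and $j$ being Fe, and put $Y=\Lambda(S_0S_j)$ and $\varsigma=\varsigma_{0j}$. Revealing the other sites in a fixed order gives

$$\operatorname{Cov}(Y,\varsigma)=pq\sum_a\mathbb E[\nabla_aY(\epsilon)\,\nabla_a\varsigma(\epsilon')].$$

Here $\nabla_a$ is the difference between Al and Fe at $a$. The sample $\epsilon'$ agrees with $\epsilon$ before $a$ and is independent of it afterwards.

To bound $\nabla_aY$, interpolate from the shared system of Step 2 to each sample. The derivative with respect to a bond $b$ is

$$\Lambda(S_0S_jS_b)-\langle S_b\rangle Y-\langle S_0S_j\rangle\Lambda(S_b).$$

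If $b$ avoids $0$ and $j$, then (5), (14) and Step 2 bound its modulus by $C/z$ times a sum of pair terms $\Lambda(S_xS_y)$ of that sample, with $x,y\in b\cup\{0,j\}$. For bonds touching $0$ or $j$ the factor $1/z$ is absent. Those that can change, however, have total coupling $O(1/z)$.

The changed bonds form groups of total coupling $O(1)$. One group consists of the bonds at and around $a$; we associate it with the empty path. Each other group is the cube at the end of a path $P$ of at most $\zeta$ Al atoms starting next to $a$.

Similarly, $\nabla_a\varsigma\ne0$ requires a path from a common neighbor of $0$ and $j$ to $a$. Its sites before $a$ form a possibly empty set $P'$ of at most $\zeta$ atoms that are Al in $\epsilon'$.

Suppose $|P\cup P'|=k$. There are at most $Cz^{k+1}$ such triples $(P',a,P)$, since together they form a connected set of $k+1$ sites next to the origin. By (16), each contributes at most $(C/z)q^k\ell_*$ to the expectation. Since $zq$ is bounded,

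$$|\operatorname{Cov}(Y,\varsigma)|\le Cq\,\ell_*. \tag{21}$$

*Step 6: integration.* At $K'=0$, Eqs. (8), (10) and (14) give $K_c=K_0[1+q+O(q/z)]$. Next, $\partial_{K'}M=d\,\mathbb E[\epsilon_0\epsilon_j\varsigma Y]$ and $w\le zq/2$. Equations (2), (20) and (21) give

$$\partial_{K'}M=\frac{2d}{z}\big[w+O(\delta_d\,zq)\big]\partial_KM+O(M).$$

The transition therefore lies at $K+(2d/z)wK'=K_0[1+q+O(\delta_dq)]$. All shifts are of relative size $O(1/z)$, so they remain in a suitably wide window. Substituting $K$ and $K'$ proves (12).

For (13), explore the clusters of the $z/2$ common neighbors, stopping each exploration once it exceeds $\zeta$ atoms. This agrees with a branching process unless a loop of bounded length closes. The expected number of such loops is at most $Cz\,\pi_4(0)^d=C(3/4)^d$.

In the limit, the number of roots is Poisson with mean $\xi/2$, and the offspring numbers are Poisson with mean $\xi$. Such a tree has at most $\zeta$ vertices with probability $F_\zeta(\xi)$, by the Borel distribution. This gives (13). ∎

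Two consequences bear on the fit of Ref. [1]. First, $w=zq/2+O(q^2)$ as $q\to0$ at fixed $d$. The initial slope is therefore $dB-1-A+O(\delta_d)$, and the condition for a flat start is

$$B=\frac{1+A}{d}\,[1+O(\delta_d)]. \tag{22}$$

At $d=3$ and $A=1.25$, the leading term is $0.75$, the value that Ref. [1] adjusted to the data. At $A=0$ it is $1/3$, whereas balancing eight lost bonds against twelve new ones suggests $2/3$ [1]. The factor of two arises because an Al atom also removes a spin, and $T_c$ follows the coupling per remaining spin.

Second, as $\zeta\to\infty$, $\xi F_\zeta(\xi)$ tends to $\xi$ for $\xi\le1$. For $\xi>1$ it tends to the root $\xi'<1$ of $\xi'e^{-\xi'}=\xi e^{-\xi}$. The limiting line thus coincides with the line without cutoff precisely until Al percolates. At that point its slope drops by $2dB\,e^{-1/2}$. In three dimensions Al percolates at $q=0.246$ [21], inside the interval where the measured $T_c$ turns steeply down.

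## IV. Concluding remarks

For the three-dimensional spin-1/2 model, the role of superexchange suggested by the fit of Ref. [1] is now proved. A nonincreasing direct exchange cannot give a plateau at any concentration. Superexchange around isolated Al atoms can, at small concentration.

At large coordination, the dependence of $T_c$ on $A$, $B$ and $\zeta$ is given by (12) and (13). A flat start fixes $B$ in terms of $A$. For large $\zeta$, percolation fixes the position of the knee, so $\zeta$ need not be tuned to place it. This is consistent with the weak dependence on $\zeta$ between 10 and 100 seen in Ref. [1].

The error bound in (12) is not small at $d=3$. The agreement with $B=0.75$ and with the observed knee is therefore an extrapolation. The constants in Theorem 2(ii) and (iii) have not been optimized, and we have not shown that those statements reach $q=0.2$. Locating the knee rigorously in three dimensions remains open.

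## References

[1] J. B. Santos-Filho, A. V. Santos Sá, T. S. de Araujo Batista and J. A. Plascak, arXiv:1912.02514.

[2] E. P. Yelsukov, E. V. Voronina and V. A. Barinov, J. Magn. Magn. Mater. **115**, 271 (1992); F. Stein and M. Palm, Int. J. Mater. Res. **98**, 580 (2007).

[3] G. A. Pérez Alcázar, J. A. Plascak and E. Galvão da Silva, Phys. Rev. B **34**, 1940 (1986).

[4] J. A. Plascak, L. E. Zamora and G. A. Pérez Alcázar, Phys. Rev. B **61**, 3188 (2000).

[5] A. S. Freitas et al. (2013), as reported in Ref. [1].

[6] M. A. Zagrebin et al., Vestn. Yuzhno-Ural. Gos. Univ. Ser. Mat. Mekh. Fiz. **17**(3), 47 (2025).

[7] H. Falk and G. A. Gehring, J. Phys. C **8**, L298 (1975); T. K. Bergstresser, J. Phys. C **10**, 3831 (1977).

[8] A. B. Harris, J. Phys. C **7**, 1671 (1974).

[9] R. Ben Alì Zinati, G. Gori and A. Codello, arXiv:2603.21303.

[10] Y. R. Pei, arXiv:2609.14201.

[11] R. Fernández, J. Fröhlich and A. D. Sokal, *Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory* (Springer, 1992); G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

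[12] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[13] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); J. L. Lebowitz, J. Stat. Phys. **16**, 463 (1977).

[14] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982); M. Aizenman, H. Duminil-Copin and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).

[15] R. Lyons, Commun. Math. Phys. **125**, 337 (1989).

[16] P. Butera and M. Comi, Phys. Rev. B **62**, 14837 (2000); C. Domb, in *Phase Transitions and Critical Phenomena*, Vol. 3 (Academic, 1974).

[17] C. Borgs, J. T. Chayes, R. van der Hofstad, G. Slade and J. Spencer, Random Struct. Algorithms **27**, 137 (2005), and Ann. Probab. **33**, 1886 (2005). We combine the threshold bound of the first paper with the triangle bound of the second, taking their $\lambda^3=\beta$.

[18] S. Handa, Y. Kamijima and A. Sakai, arXiv:1712.05573.

[19] M. Aizenman, D. J. Barsky and R. Fernández, J. Stat. Phys. **47**, 343 (1987).

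[20] R. B. Griffiths, Commun. Math. Phys. **6**, 121 (1967); C. J. Thompson, Commun. Math. Phys. **24**, 61 (1971).

[21] C. D. Lorenz and R. M. Ziff, J. Phys. A **31**, 8147 (1998).
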